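\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[mathcal]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\DeclareMathOperator{\diag}{diag}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[Full normal Hausdorff spectra by continuity]{Full normal
  Hausdorff spectra via the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  De las Heras and Klopsch constructed, for every odd prime~$p$, a
  $2$-generated pro-$p$ group whose closed normal subgroups realise
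  all Hausdorff dimensions in $[0,1]$, with respect to each of the
  five standard filtration series.  We give a short proof of their
  theorem that treats the five series together and computes none of
  them.  We write down a single chain of closed normal subgroups
  $K_\theta$, $0 \le \theta \le 1$, and show that the dimension of
  $K_\theta$ increases continuously from $0$ to~$1$.
\end{abstract}

\maketitle


\section{Introduction}

Hausdorff dimension offers a way of measuring subgroups of infinite
index in a profinite group.  Let $G$ be an infinite finitely generated
pro-$p$ group.  A \emph{filtration series} of $G$ is a descending
chain $\mathcal{S} \colon G = S_0 \ge S_1 \ge \ldots$ of open normal
subgroups with trivial intersection.  It determines a
translation-invariant metric on~$G$, and hence a Hausdorff dimension
function~$\hdim_G^{\mathcal{S}}$.  By a theorem of Barnea and
Shalev~\cite[Thm.~2.4]{BaSh97}, every closed subgroup $K$ of $G$
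satisfies
\begin{equation} \label{equ:hdim}
  \hdim_G^{\mathcal{S}}(K) = \varliminf_{i \to \infty}
  \frac{\log_p \lvert KS_i : S_i \rvert}{\log_p \lvert G : S_i \rvert}.
\end{equation}
The \emph{normal Hausdorff spectrum} of $G$ is the set
\[
\hspec_{\trianglelefteq}^{\mathcal{S}}(G) = \{
\hdim_G^{\mathcal{S}}(K) \mid K \trianglelefteq_\mathrm{c} G \}
\subseteq [0,1].
\]
It is usually studied for the five \emph{standard} series
$\mathcal{L}$, $\mathcal{D}$, $\mathcal{P}$, $\mathcal{P}^*$
and~$\mathcal{F}$, whose definitions are given in
Section~\ref{sec:prelim}.

Shalev~\cite[\S 4.7]{Sh00} asked whether such a spectrum can be
infinite, or even contain an interval.  Klopsch and
Thillaisundaram~\cite{KlTh19} showed that it can, and de las Heras and
Klopsch~\cite{HeKl22} found the first group for which it is all
of~$[0,1]$.  De las Heras and Thillaisundaram carried the method over
to $p=2$ in~\cite{HeTh22a}, and went on to determine the dimensions of
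the finitely generated subgroups of these groups in~\cite{HeTh22b}.
The purpose of this note is to simplify the proof of the theorem of de
las Heras and Klopsch.

Their group is defined as follows.  Let $p$ be an odd prime, and let
\[
W = B \rtimes \langle \dot x \rangle = C_p \mathbin{\hat{\wr}} \Z_p =
\varprojlim\nolimits_k \, C_p \wr C_{p^k}
\]
be the pro-$p$ wreath product.  Here $\dot x$ generates the top group
$\Z_p$, and the elementary abelian base group $B$ is the normal
closure of a generator $\dot y$ of the bottom group~$C_p$.  Map the
free pro-$p$ group $F = \langle \tilde x, \tilde y \rangle$ onto $W$
by $\tilde x \mapsto \dot x$ and $\tilde y \mapsto \dot y$.  Let $R$
be the kernel of this map, let $Y$ be the preimage of~$B$, and put
\[
G = F/N, \qquad \text{where} \quad N = [R,Y]Y^p.
\]

\begin{theorem}[de las Heras and Klopsch] \label{thm:main} For every
  odd prime~$p$, the $2$-generated pro-$p$ group $G$ satisfies
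  \[
  \hspec_{\trianglelefteq}^{\mathcal{L}}(G) =
  \hspec_{\trianglelefteq}^{\mathcal{D}}(G) =
  \hspec_{\trianglelefteq}^{\mathcal{P}}(G) =
  \hspec_{\trianglelefteq}^{\mathcal{P}^*}(G) =
  \hspec_{\trianglelefteq}^{\mathcal{F}}(G) = [0,1].
  \]
\end{theorem}

The proofs in~\cite{HeKl22, HeTh22a} first determine the lower central
series of a family of finite quotients of~$G$.  They then compare the
standard series with it, case by case, by commutator calculus.
Finally, they obtain normal subgroups of prescribed dimension from a
recursive construction adapted from~\cite[\S 5]{KlThZR19}.  We need
none of these steps.  One group of $3 \times 3$ matrices bounds
$\lvert G : S_i \rvert$ from below for all five series.  This bound
and a count of generators show that the dimension varies continuously
along an explicit chain of normal subgroups, and the intermediate
value theorem does the rest.  Formula~\eqref{equ:hdim} is the only
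result that we take from the literature on Hausdorff dimension.  The
argument also covers the pro-$2$ group of~\cite{HeTh22a}; see
Remark~\ref{rem:p=2}.

Several ingredients have earlier sources.  From~\cite{HeKl22} we keep
the insight that an abelian normal subgroup of $G$ has dimension~$1$
because it grows quadratically while the quotient grows linearly.  The
count of $\binom{p^k}{2}$ independent commutators, detected in
Heisenberg groups, occurs in~\cite[Prop.~3.2]{HeKl22}.  Selecting
commutators $[y^{x^m},y^{x^n}]$ according to the difference $n-m$, and
realising soluble groups of this kind by triangular matrices, are
devices that go back to P.~Hall~\cite{Ha54, Ha61}.  We make the
selection by means of van der Corput's digit reversal~\cite{Co35}.
This is close in spirit to the use of subtrees of given measure by
Ab\'ert and Vir\'ag~\cite{AbVi05}.

\smallskip

\noindent
\textit{Notation.}  Subgroups of profinite groups are closed, and
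generation is meant topologically.  We write $g^h = h^{-1}gh$ and
$[g,h] = g^{-1}g^h$; longer commutators are left-normed.  The images
of $\tilde x$, $\tilde y$ and $Y$ in $G$ are denoted by $x$, $y$
and~$H$.  We put $H' = [H,H]$ and $y_m = y^{x^m}$ for $m \in \Z$.


\section{Preliminaries} \label{sec:prelim}

Let $\Gamma$ be a finitely generated pro-$p$ group.  Its lower
$p$-series $\mathcal{L}$, dimension subgroup series $\mathcal{D}$,
$p$-power series $\mathcal{P}$, iterated $p$-power series
$\mathcal{P}^*$ and Frattini series $\mathcal{F}$ have the terms
\begin{align*}
  \mathcal{L} \colon \quad & P_i = P_{i-1}^{\, p} [P_{i-1},\Gamma]
  && \text{for $i \ge 2$,} \\
  \mathcal{D} \colon \quad & D_i = D_{\lceil i/p \rceil}^{\, p}
    \prod\nolimits_{1 \le j < i} [D_j,D_{i-j}]
  && \text{for $i \ge 2$,} \\
  \mathcal{P} \colon \quad & \pi_i = \langle g^{p^i} \mid g \in \Gamma
    \rangle && \text{for $i \ge 1$,} \\
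  \mathcal{P}^* \colon \quad & \pi_i^* = (\pi_{i-1}^*)^p
  && \text{for $i \ge 1$,} \\
  \mathcal{F} \colon \quad & \Phi_i = \Phi_{i-1}^{\, p}
    [\Phi_{i-1},\Phi_{i-1}] && \text{for $i \ge 1$,}
\end{align*}
all earlier terms being equal to~$\Gamma$.  Epimorphisms map each of
these subgroups onto the corresponding subgroup of the image.
Induction on $i$ gives
\begin{equation} \label{equ:inclusions}
  \gamma_i(\Gamma) \le P_i(\Gamma) \le D_i(\Gamma) \qquad \text{and}
  \qquad \pi_i(\Gamma) \le \pi_i^*(\Gamma) \le \Phi_i(\Gamma),
\end{equation}
and shows that the $i$th term of each of the five series contains all
$p^i$th powers.

To treat the series together, we attach to a standard series
$\mathcal{S}$ and an index $i \ge 1$ the number
\[
q_i =
\begin{cases}
  \text{the least power of $p$ that is $\ge i$} & \text{if
    $\mathcal{S} \in \{ \mathcal{L}, \mathcal{D} \}$,} \\
  p^i & \text{if
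    $\mathcal{S} \in \{ \mathcal{P}, \mathcal{P}^*, \mathcal{F} \}$.}
\end{cases}
\]
In both cases $q_i \ge i$.

We also use the map $\rho \colon \N_0 \to [0,1)$ that reverses digits
in base~$p$:
\[
\rho \Big( \sum\nolimits_{j \ge 0} a_j p^j \Big) = \sum\nolimits_{j \ge
  0} a_j p^{-j-1}, \qquad \text{where $a_j \in \{0,1,\ldots,p-1\}$.}
\]
For every power $q$ of $p$ it has two evident properties:
\begin{enumerate}
\item[(R1)] if $n'$ is the remainder of $n$ on division by~$q$, then
  $\rho(n') \le \rho(n)$;
\item[(R2)] $\rho$ maps $\{0,1,\ldots,q-1\}$ bijectively onto
  $\{0,1/q,\ldots,(q-1)/q\}$.
\end{enumerate}


\section{The finite quotients $G/S_i$} \label{sec:quotients}

From now on $\mathcal{S} \colon S_0 \ge S_1 \ge \ldots$ is any one of
the five standard series of~$G$.

Since $Y^p \le N$ and $[Y,Y,Y] \le [R,Y] \le N$, the group $H$ has
exponent~$p$ and $H'$ is central in~$H$.  The subgroup
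$\langle y_m \mid m \in \Z \rangle \le H$ is normal in~$G$, and its
quotient is a procyclic pro-$p$ group that maps onto $G/H \cong \Z_p$.
As proper quotients of $\Z_p$ are finite, this subgroup equals~$H$.
Hence
\begin{equation} \label{equ:generators}
  H = \langle y_m \mid m \in \Z \rangle \qquad \text{and} \qquad
  H' = \langle [y_m,y_{m+n}] \mid m \in \Z, \, n \in \N_0 \rangle.
\end{equation}

\begin{lemma} \label{lem:period} Let $i \ge 1$ and $q = q_i$.  Then
  the coset $[y_m,y_n]S_i$ depends only on the residues of $m$ and $n$
  modulo~$q$, and $\log_p \lvert G : H'S_i \rvert \le 2q$.
\end{lemma}

\begin{proof}
  We claim that $[y,x^q] \in H'S_i$.  For $\mathcal{P}$,
  $\mathcal{P}^*$ and $\mathcal{F}$ this holds because $x^q \in S_i$.
  For $\mathcal{L}$ and $\mathcal{D}$ we use the identity
  $x^q - 1 = (x-1)^q$ between operators on the $\F_p$-vector
  space~$H/H'$.  It shows that $[y,x^q]$ is congruent modulo $H'$ to
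  $[y,x,\overset{q}{\ldots},x] \in \gamma_{q+1}(G) \le S_i$.

  Conjugating by $x^m$, we obtain $y_{m+q} \equiv y_m$ modulo $H'S_i$
  for all $m \in \Z$.  As $H'$ is central in~$H$, the first assertion
  follows.  Moreover, the elementary abelian group $HS_i/H'S_i$ is
  generated by the images of $y_0, \ldots, y_{q-1}$, and the cyclic
  group $G/HS_i$ has order at most $p^i \le p^q$.  This gives the
  second assertion.
\end{proof}

\begin{proposition} \label{pro:matrices} Let $k \ge 1$ and $r = p^k$.
  Then $G$ has a finite quotient $Q$ such that
  \[
  \log_p \lvert Q \rvert \ge \binom{r}{2}, \qquad \Phi_{k+2}(Q) = 1
  \qquad \text{and} \qquad D_{2r+1}(Q) = 1.
  \]
\end{proposition}

\begin{proof}
  Let $A = \F_p[\sigma,\tau]/(\sigma^r - 1, \tau^r - 1)$, and let $U$
  be the group of all matrices
  \[
  u(\lambda,\mu,\nu) =
  \begin{pmatrix}
    1 & \lambda & \nu \\ 0 & 1 & \mu \\ 0 & 0 & 1
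  \end{pmatrix}, \qquad \lambda, \mu, \nu \in A.
  \]
  The subgroup $C = \{ u(0,0,\nu) \mid \nu \in A \}$ is central
  in~$U$, and both $C$ and $U/C$ are elementary abelian.  Since $p$ is
  odd, $U^p = 1$.  Put
  \[
  a = \diag(\sigma^{-1},1,\tau), \qquad b = u(1,1,0) \qquad \text{and}
  \qquad Q = \langle a,b \rangle.
  \]
  The matrix $a$ has order $r$ and normalises $U$ and~$C$.  Thus
  $Q \le \langle a \rangle U$ is a finite $p$-group, and
  $\tilde x \mapsto a$, $\tilde y \mapsto b$ defines an epimorphism
  $\varphi \colon F \to Q$.

  Modulo~$C$, the conjugates of $b$ commute and have order~$p$.  As
  $a^r = 1$, the induced map $F \to \langle a \rangle U/C$ factors
  through the natural maps $F \to W \to C_p \wr C_r$, with the base
  group going into~$U/C$.  Hence $\varphi(R) \le C$ and
  $\varphi(Y) \le U$.  Therefore $\varphi(N) \le [C,U]U^p = 1$, and
  $Q$ is a quotient of~$G$.

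  Matrix multiplication gives $b^{a^m} = u(\sigma^m,\tau^m,0)$ and
  \[
  [b^{a^m},b^{a^n}] = u(0,0,\sigma^m \tau^n - \sigma^n \tau^m).
  \]
  For $0 \le m < n < r$ these corner entries are linearly independent
  over~$\F_p$, because they involve pairwise disjoint sets of basis
  monomials of~$A$.  Hence $\log_p \lvert Q \rvert \ge \binom{r}{2}$.

  Since $Q/(Q \cap U)$ is cyclic of order~$p^k$, we have
  $\Phi_k(Q) \le U$.  Consequently $\Phi_{k+1}(Q) \le C$ and
  $\Phi_{k+2}(Q) = 1$.

  Finally, the ideal $\mathfrak{m} = (\sigma - 1, \tau - 1)$ of $A$
  satisfies $\mathfrak{m}^{2r-1} = 0$, because
  $(\sigma-1)^r = (\tau-1)^r = 0$.  Let $J$ be the ring of upper
  triangular $3 \times 3$ matrices over $A$ with diagonal entries
  in~$\mathfrak{m}$.  An entry of a product of $n$ such matrices is a
  sum of products of $n$ entries, at most two of which come from above
  the diagonal.  Hence $J^{2r+1} = 0$.  We have $Q \le 1 + J$ and, as
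  for any nilpotent $\F_p$-algebra,
  \[
  [1+J^m,1+J^n] \le 1 + J^{m+n} \qquad \text{and} \qquad (1+J^n)^p \le
  1 + J^{pn}.
  \]
  By induction $D_n(Q) \le 1 + J^n$ for all $n \ge 1$, so that
  $D_{2r+1}(Q) = 1$.
\end{proof}

\begin{corollary} \label{cor:index} If $q_i \ge p^3$, then
  $\log_p \lvert G : S_i \rvert \ge q_i^{\, 2}/(4p^4)$.
\end{corollary}

\begin{proof}
  Apply Proposition~\ref{pro:matrices} with $r = p^k = q_i/p^2$.  For
  $\mathcal{P}$, $\mathcal{P}^*$ and $\mathcal{F}$ we have $i = k+2$,
  and for $\mathcal{L}$ and $\mathcal{D}$ we have $i > q_i/p \ge 2r$.
  In either case \eqref{equ:inclusions} shows that $S_i$ has trivial
  image in~$Q$.  Thus
  $\log_p \lvert G : S_i \rvert \ge \binom{r}{2} \ge r^2/4$.
\end{proof}


\section{Normal Hausdorff spectra} \label{sec:spectra}

For $\theta \in [0,1]$ we define
\[
K_\theta = \big\langle [y_m,y_{m+n}] \mid m \in \Z, \, n \in \N_0
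\text{ with } \rho(n) < \theta \big\rangle \le H'.
\]
The displayed generators are permuted by $x$ and centralised by~$y$,
so $K_\theta$ is normal in~$G$.  These subgroups form an ascending
chain that does not depend on~$\mathcal{S}$.  It starts at $K_0 = 1$
and, by~\eqref{equ:generators}, ends at $K_1 = H'$.

\begin{theorem} \label{thm:chain} For each standard
  series~$\mathcal{S}$, the function
  $f(\theta) = \hdim_G^{\mathcal{S}}(K_\theta)$ satisfies $f(0) = 0$,
  $f(1) = 1$ and
  \[
  0 \le f(\theta') - f(\theta) \le 4p^4 (\theta' - \theta) \qquad
  \text{for $0 \le \theta \le \theta' \le 1$.}
  \]
\end{theorem}

\begin{proof}
  Clearly $f$ is non-decreasing and $f(0) = 0$.  Let $i$ be so large
  that $q = q_i \ge p^3$.  By Lemma~\ref{lem:period} and
  Corollary~\ref{cor:index},
  \[
  \frac{\log_p \lvert H'S_i : S_i \rvert}{\log_p \lvert G : S_i
    \rvert} = 1 - \frac{\log_p \lvert G : H'S_i \rvert}{\log_p \lvert
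    G : S_i \rvert} \ge 1 - \frac{8p^4}{q}.
  \]
  Since $q_i \to \infty$, formula~\eqref{equ:hdim} gives $f(1) = 1$.

  Now let $\theta \le \theta'$.  By Lemma~\ref{lem:period} and (R1),
  every generator of $K_{\theta'}$ is congruent modulo $S_i$ to a
  commutator $[y_m,y_{m+n}]$ with $0 \le m,n < q$ and
  $\rho(n) < \theta'$.  Those with $\rho(n) < \theta$ lie
  in~$K_\theta$.  For the others there are $q$ choices of~$m$ and,
  by~(R2), at most $q(\theta' - \theta) + 1$ choices of~$n$.  As $H'$
  is elementary abelian, it follows that
  \[
  \log_p \lvert K_{\theta'} S_i : K_\theta S_i \rvert \le q^2 (\theta'
  - \theta) + q.
  \]
  Corollary~\ref{cor:index} now yields
  \[
  \frac{\log_p \lvert K_{\theta'} S_i : S_i \rvert}{\log_p \lvert G :
    S_i \rvert} \le \frac{\log_p \lvert K_\theta S_i : S_i
    \rvert}{\log_p \lvert G : S_i \rvert} + 4p^4 \Big( \theta' -
  \theta + \frac{1}{q} \Big),
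  \]
  and we take lower limits as $i \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For each standard series, the function $f$ of
  Theorem~\ref{thm:chain} is continuous, with $f(0) = 0$ and
  $f(1) = 1$.  By the intermediate value theorem, every number in
  $[0,1]$ is the Hausdorff dimension of one of the closed normal
  subgroups~$K_\theta$.
\end{proof}

\begin{remark} \label{rem:p=2} For $p=2$, de las Heras and
  Thillaisundaram~\cite{HeTh22a} define $G$ by $N = [R,Y]R^2$, and
  Theorem~\ref{thm:chain} holds for this group as well.  Here
  $H^2 \le R/N$ is elementary abelian, is central in $H$ and
  contains~$H'$.  The proof of Lemma~\ref{lem:period} goes through
  with $H^2$ in place of~$H'$.  In addition, $H^2S_i/H'S_i$ is
  generated by the images of $y_0^{\, 2}, \ldots, y_{q-1}^{\, 2}$, so
  that $\log_2 \lvert G : H'S_i \rvert \le 3q$, which still gives
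  $f(1) = 1$.  In Proposition~\ref{pro:matrices}, the equation
  $U^p = 1$ served only to show that $\varphi(N) = 1$, and this now
  follows from $\varphi(N) \le [C,U]C^2 = 1$.  No other change is
  needed.
\end{remark}


\end{document}
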